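\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\wh}{\widehat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Nonparametric Confidence Regions for Level Sets:\\
An Elementary Proof of the Coverage Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qiao and Polonik (2019) gave a closed form confidence region for a density
isosurface. They derived its limiting coverage from a Gaussian coupling and the
extreme value theory of Gaussian fields on manifolds. We give a short proof that
uses neither. The high peaks of the estimation error are counted by integrating a
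power of the overshoot, so that sharp asymptotics are needed at only one point at
a time. The proof determines the coverage under the original bandwidth
assumptions. It also shows that the original statement needs two corrections: for
$d\ge2$ the nominal level is attained if and only if
$nh^d/(\log n)^3\to\infty$, and for $d=1$ a two-sided quantile has to be used.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X_1,\dots,X_n$ be independent observations from a density $f$ on $\R^d$, and
fix a level $c>0$. We are interested in confidence regions for the isosurface
$$\M=\{x\in\R^d:\ f(x)=c\}.$$
Given a kernel $K$ and bandwidths $h$ and $l$, put
$$\wh f_h(x)=\frac1{nh^d}\sum_{i=1}^nK\Big(\frac{X_i-x}{h}\Big),\qquad
\wh\beta(x)=\frac{h^2}{2}\,\Delta\wh f_l(x)\int y_1^2K(y)\,dy ,$$
and let $\wh f^{\,bc}=\wh f_h-\wh\beta$ be the de-biased estimator. A region based
on vertical variation has the form $\{x:|\wh f^{\,bc}(x)-c|\le\wh a\}$. For regions
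of this kind calibrated by the bootstrap, see Mammen and Polonik (2013) and Chen
et al.\ (2017). Theorem 2.1 of Qiao and Polonik (2019), which is the subject of
this paper, gives an explicit $\wh a$ instead.

Their proof follows the route of Bickel and Rosenblatt (1973). The maximal error
over $\M$ is coupled to the maximum of a Gaussian process by a theorem of
Chernozhukov et al.\ (2014). This process is replaced by a stationary one as in
Rosenblatt (1976). The limit then comes from the theorem of Qiao and Polonik (2018)
on Gaussian fields indexed by manifolds, which rests on Pickands' method and
Gaussian comparison. Qiao (2020) extends that theorem within the same framework.
Here we work with the estimator itself. The contributions are to
\begin{itemize}
\item[(i)] prove the coverage theorem using, as outside tools, only Bernstein's
inequality, the one-dimensional Berry--Esseen theorem and the Poisson
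approximation of the binomial law;
\item[(ii)] remove the moment condition on $f$ and the requirement that $f$ and
$K$ have $d$ derivatives;
\item[(iii)] find exactly when the original statement is true, and the actual
coverage when it is not.
\end{itemize}

Several of the ideas have a history. Reading the tail of a maximum from integrals
of the form $\int G(u(Y-u))$ is the sojourn method of Berman (1974, 1982); see also
the clumping heuristic of Aldous (1989). The parabolic shape of high Gaussian peaks
is classical (Adler, 1981, Chapter 6; see Cheng et al., 2026, for recent
refinements). Our way of obtaining the shape is suggested by the functional laws of
the logarithm of Deheuvels and Mason (1992) and Mason (2004). The closest work on
smooth non-Gaussian fields is that of Rabinowitz and Siegmund (1997), Nardi et al.\
(2008) and Chamandy et al.\ (2008), who use exponential tilting and obtain skewness
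corrections. For maxima of independent Poisson variables, the boundary of normal
behavior is studied by Anderson et al.\ (1997). Our last step is the Poisson
approximation of Arratia et al.\ (1989); Beliaev and Hegde (2026) apply the
Chen--Stein method to Gaussian peaks. What we add is a combination of these ideas
in which no joint distribution has to be approximated.

Section~\ref{vertical} states the result, Section~\ref{geometry} describes the
geometry behind it, and Section~\ref{conclusion} concludes. All proofs are in
Section~\ref{proofs}, and standard tools are collected in the Appendix.

\section{Confidence regions based on vertical variation}\label{vertical}

Throughout, $r=d-1$, and $\mathscr V_r$ is $r$-dimensional Hausdorff measure. We
write $V=\mathscr V_r(\M)$. For $d=1$ this is the number of points of $\M$.

\medskip\noindent{\sc Assumptions:}

\smallskip\noindent
({\bf F1}) The derivatives of $f$ of order at most four are bounded and continuous.

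\smallskip\noindent
({\bf F2}) The set $\M$ is not empty, and $\nabla f\ne0$ on $\M$.

\smallskip\noindent
({\bf K}) $K$ is a symmetric probability density of class $C^4$ that vanishes
outside $[-1,1]^d$.

\smallskip\noindent
({\bf H1}) $h\to0$ and $nh^d/\log n\to\infty$.

\smallskip\noindent
({\bf H2}) $l\to0$, $\;(h/l)^{(d+4)/2}\log n\to0$, and
$l^2\sqrt{nh^{d+4}\log n}\to0$.

\begin{remark}{\em
a) These are the assumptions of Qiao and Polonik (2019), without their moment
condition and their assumption (A). They use the symmetry of $K$ in the following
sense, and so do we: $K$ is even, and the matrices $\int yy^TK(y)\,dy$ and
$\int\nabla K\,\nabla K^T$ are multiples of the identity. The first matrix
accounts for the form of $\wh\beta$, and the second for the constant $s_K$ below.
Radial kernels and products of one even univariate kernel qualify.

b) By ({\bf F1}), $f$ is uniformly continuous, so it vanishes at infinity. With
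({\bf F2}), $\M$ is a compact $C^4$ hypersurface (a finite set if $d=1$), and
$0<V<\infty$.

c) By ({\bf H2}), $h\le l$ eventually, and therefore $nh^{d+8}\to0$. Together with
({\bf H1}) this gives $\log h^{-1}\asymp\log n$.}
\end{remark}

Let $0<\alpha<1$, let $\wh V$ be an estimator of $V$, and put
$s_K^2=\|\partial_1K\|_2^2/(2\|K\|_2^2)$. For $d\ge2$ write $L=\log h^{-1}$ and
\begin{equation}\label{b}
b(z,v)=\sqrt{2rL}+\frac1{\sqrt{2rL}}\bigg[z+\frac{r-1}2\log L
+\log\frac{(2r)^{(r-1)/2}s_K^r\,v}{\sqrt2\,\pi^{d/2}}\bigg].
\end{equation}
With $z_\alpha=-\log[-\frac12\log(1-\alpha)]$ and $\Phi$ the standard normal
distribution function, set
$$\wh b=\begin{cases}
b(z_\alpha,\wh V)&\text{if }d\ge2,\\[2pt]
\Phi^{-1}\big(\frac12+\frac12(1-\alpha)^{1/\wh V}\big)&\text{if }d=1,
\end{cases}
\qquad
\wh C_n=\bigg\{x:\ |\wh f^{\,bc}(x)-c|\le\wh b\,\sqrt{\frac{c\|K\|_2^2}{nh^d}}\bigg\}.$$
For $d\ge2$, this is exactly the region $\wh C_{n,1}(1-\alpha)$ of Qiao and Polonik
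(2019).

\begin{theorem}\label{main}
Assume {\em({\bf F1}), ({\bf F2}), ({\bf K}), ({\bf H1})} and {\em({\bf H2})}, and
let $\wh V\to V$ in probability.

\noindent(a) If $d\ge2$, then
\begin{equation}\label{coverage}
\P(\M\subset\wh C_n)=(1-\alpha)^{\cosh w_n}+o(1),\qquad\text{where}\quad
w_n=\frac{\int K^3}{6\|K\|_2^3}\,\frac{(2rL)^{3/2}}{\sqrt{c\,nh^d}} .
\end{equation}
In particular, $\P(\M\subset\wh C_n)\to1-\alpha$ if and only if
$nh^d/(\log n)^3\to\infty$.

\noindent(b) If $d=1$, then $\P(\M\subset\wh C_n)\to1-\alpha$.
\end{theorem}

\begin{remark}\label{discuss}{\em
a) The original theorem asserts the limit $1-\alpha$ without the condition
$nh^d/(\log n)^3\to\infty$. The condition is harmless in practice, since it holds
whenever $nh^d$ grows like a power of $n$. It cannot be dropped, however. The
bandwidths given by $nh^d=(\log n)^2$ and $l=n^{-1/(d+8)}$ satisfy ({\bf H1}) and
({\bf H2}), and for them the coverage tends to $0$. The original proof tacitly
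needs more. Its coupling error contains the term $(nh^d)^{-1/6}\log n$, which is
$o((\log n)^{-1/2})$ only if $nh^d/(\log n)^9\to\infty$.

b) For $d=1$, the original theorem takes $\wh V$ to be the number of points of
$\wh f_h^{-1}(c)$ and uses $\wh b=\Phi^{-1}((1-\alpha)^{1/\wh V})$. This is a
quantile of a maximum of normal variables, whereas coverage depends on their
absolute values. By (\ref{d1}) below, that choice has limiting coverage
$(2(1-\alpha)^{1/V}-1)_+^V<1-\alpha$.

c) Non-negativity of $K$ is used only to ensure $\int K^3\ne0$. Signed kernels with
$\int K^3=0$ are covered by Remark~\ref{signed}.}
\end{remark}

\section{Coverage probability and geometry}\label{geometry}

This section is an informal guide to the proof. Let $Y$ be the standardized error of
$\wh f_h$, with distance measured in units of $h$, and let $u\sim\sqrt{2rL}$ be the
threshold.

\medskip\noindent
1. To first order, no kernel of unit $L^2$-norm produces an error larger than $u$
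anywhere on the isosurface. Near a point where $K$ itself produces an error of size
$u$, the noise must therefore be aligned with $K$, since otherwise a small
perturbation of $K$ would do better. This fixes the shape of $Y$ near every high
point. There is one peak, and its cap is a paraboloid of known curvature.

\medskip\noindent
2. A paraboloid is determined by its height. If $T=u(|Y|-u)$, then the integral of
$(T-z)_+^{r/2}$ around a peak $p$ is a known multiple of $(T(p)-z)_+^r$. The
expected value of the integral over the whole isosurface involves only the law of
$Y$ at single points. The exponent $r/2$ is chosen to produce the integer power $r$,
so that $r$ differentiations in $z$ give the expected number of peaks.

\medskip\noindent
3. After Poissonization, distant peaks are independent, and by item 1 there are no
close pairs. Hence the probability of having no peak above $u$ is the exponential of
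minus their expected number. As peaks are points, they can be sorted into the cubes
of a fixed grid. The isosurface need not be triangulated, and there are no boundary
strips to estimate.

\section{Conclusion}\label{conclusion}

The coverage of the closed form region can be computed from the tail of the kernel
estimator at a single point. Gaussian fields, Pickands' constant and the Kac--Rice
formula are not needed. The normal law enters only as an approximation to this tail,
and the region has its nominal level precisely when that approximation is accurate
at the threshold. We have not considered rates of convergence or the bootstrap
regions of Qiao and Polonik (2019).

\section{Proofs}\label{proofs}

The assumptions of Theorem~\ref{main} are in force throughout, and $n$ is large. Put
$$m=c\,nh^d,\qquad k=K/\|K\|_2,\qquad\lambda=2s_K^2,\qquad S=h^{-1}\M,$$
and let $\sigma$ be the restriction of $\mathscr V_r$ to $S$, so that
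$\sigma(S)=Vh^{-r}$. Extend the sample to an infinite i.i.d.\ sequence, and let
$\nu$ be an independent Poisson variable with mean $n$. For bounded $\phi$ with
compact support define
$$Y_\phi(x)=\frac1{\sqrt m}\Big\{\sum_{i=1}^\nu\phi(X_i/h-x)-n\,\E\phi(X_1/h-x)\Big\},
\qquad Y=Y_k .$$
For $x\in S$, the points $X_i/h-x$, $i\le\nu$, form a Poisson process with intensity
$mf_x$, where $f_x(y)=f(hx+hy)/c=1+O(h)$ on bounded sets. In particular,
\begin{equation}\label{psi}
\psi(\theta):=\log\E e^{\theta Y(x)}
=m\int\Big(e^{\theta k/\sqrt m}-1-\frac{\theta k}{\sqrt m}\Big)f_x .
\end{equation}
The symbols $O$, $o$ and $\sim$ refer to deterministic bounds that are uniform in the
location on $S$. Balls $B(x,\cdot)$ are closed, and $t_+^0$ means
$\mathbf 1\{t>0\}$.

\subsection{Proof of Theorem~\ref{main}}

The proof rests on the following two results, which are proved in the next two
subsections. In both, $d\ge2$, and $u=u_n$ is any sequence with $u\sim\sqrt{2rL}$.
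Thus
\begin{equation}\label{scales}
u^2\asymp\log n,\qquad u=o(\sqrt m),\qquad hu^2\to0,\qquad e^{-u^2/2}=h^{r+o(1)} .
\end{equation}
We write $T(x)=u(|Y(x)|-u)$.

\begin{theorem}\label{key}
Let $\tau_n=\big(\frac{\lambda u^2}{2\pi}\big)^{r/2}\int_S\P(|Y(x)|>u)\,d\sigma(x)$.
If $\liminf\tau_n>0$, then
$$\P\Big(\max_S|Y|\le u\Big)=e^{-\tau_n}+o(1).$$
\end{theorem}

\begin{lemma}\label{onepoint}
For $x\in S$, and for fixed $a\ge0$ and $z\in\R$,
\begin{align}
\P(\pm Y(x)>u)&\sim\frac1{u\sqrt{2\pi}}\exp\Big\{-\frac{u^2}2
\pm\frac{u^3}{6\sqrt m}\int k^3+O\Big(\frac{u^4}m\Big)\Big\},\label{tail}\\
\E\,(T(x)-z)_+^a&\sim\Gamma(a+1)\,e^{-z}\,\P(|Y(x)|>u).\label{moment}
\end{align}
\end{lemma}

\noindent{\em Removing the bias.} Let $\mu_2=\int y_1^2K(y)\,dy$. Taylor's formula
and the symmetry of $K$ give
$$\E\wh f_h-f=\tfrac12h^2\mu_2\,\Delta f+O(h^4),\qquad
\E\Delta\wh f_l=\Delta f+O(l^2).$$
By Lemma~\ref{crude}, applied to $\Delta K$ with bandwidth $l\ge h$, we have
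$\sup_\M|\Delta\wh f_l-\E\Delta\wh f_l|=O_P(\sqrt{\log n/(nl^{d+4})})$. Hence, by
({\bf H2}),
$$\sqrt{nh^d\log n}\;\sup_\M\big|\E\wh f_h-f-\wh\beta\big|
=O_P\Big((h/l)^{(d+4)/2}\log n+l^2\sqrt{nh^{d+4}\log n}\Big)=o_P(1).$$
Let $Y^\circ$ be defined like $Y$, with $n$ in place of $\nu$. Then
$Y^\circ(x)=\sqrt{nh^d/(c\|K\|_2^2)}\,(\wh f_h-\E\wh f_h)(hx)$. Since $f=c$ on $\M$,
\begin{equation}\label{event}
\{\M\subset\wh C_n\}=\Big\{\max_S|Y^\circ|\le\wh b+\xi_n\Big\}
\quad\text{for some }\xi_n=o_P\big((\log n)^{-1/2}\big).
\end{equation}

\noindent{\em Poissonization.} On $S$, the fields $Y^\circ$ and $Y$ are the same
function of the respective observations in the tube $\M+[-h,h]^d$. The probability
$\pi_n$ of this tube tends to $0$, because $\M$ is a compact null set. The numbers of
observations in it are Binomial$(n,\pi_n)$ and Poisson$(n\pi_n)$, and given that
number their law is the same in both cases. By (\ref{tv}), the laws of
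$\max_S|Y^\circ|$ and $\max_S|Y|$ differ by at most $\pi_n$ in total variation.

\medskip\noindent{\em The case $d\ge2$.} Fix $z$ and take $u=b(z,V)$. Squaring
(\ref{b}) shows that
$$Vh^{-r}\Big(\frac{\lambda u^2}{2\pi}\Big)^{r/2}\frac{e^{-u^2/2}}{u\sqrt{2\pi}}
\longrightarrow e^{-z}.$$
Since $\int k^3\ne0$ and $u^4/m=o(u^3/\sqrt m)$, formula (\ref{tail}) gives
$$\tau_n\sim e^{-z}\big(e^{(1+o(1))w_n}+e^{-(1+o(1))w_n}\big).$$
So Theorem~\ref{key} applies, and it yields
\begin{equation}\label{gumbel}
\P\Big(\max_S|Y^\circ|\le b(z,V)\Big)=\exp\{-2e^{-z}\cosh w_n\}+o(1).
\end{equation}
Indeed, along subsequences on which $w_n$ is bounded we have
$\tau_n=2e^{-z}\cosh w_n+o(1)$, and along those on which $|w_n|\to\infty$ both sides
of (\ref{gumbel}) tend to $0$.

Consistency of $\wh V$ gives $\wh b=b(z_\alpha,V)+o_P(L^{-1/2})$. For each
$\epsilon>0$, the threshold in (\ref{event}) therefore lies between
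$b(z_\alpha-\epsilon,V)$ and $b(z_\alpha+\epsilon,V)$ with probability tending to
one. The main term of (\ref{gumbel}) is $1$-Lipschitz in $z$, and at $z_\alpha$ it
equals $(1-\alpha)^{\cosh w_n}$. This proves (\ref{coverage}). The last assertion of
(a) follows because $w_n^2\asymp(\log n)^3/(nh^d)$.

\medskip\noindent{\em The case $d=1$.} The $V$ points of $S$ are eventually more than
$2$ apart, so the values of $Y$ at them are independent. Each is asymptotically
standard normal, since $\psi(\theta)\to\theta^2/2$ by (\ref{psi}). Hence, whenever
$\wh b$ tends in probability to a constant $b$, (\ref{event}) gives
\begin{equation}\label{d1}
\P(\M\subset\wh C_n)\to(2\Phi(b)-1)_+^V .
\end{equation}
For our choice of $\wh b$ the limit is $1-\alpha$.\hfill$\square$

\subsection{Proof of Lemma~\ref{onepoint}}

This is Cram\'er's tilting argument. By (\ref{psi}), $\psi'(0)=0$ and
$\psi''=1+O(h+u/\sqrt m)$ on $[0,2u]$. So there is $\theta\sim u$ with
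$\psi'(\theta)=u$. Let $I=\theta u-\psi(\theta)$ and
$d\P_\theta=e^{\theta Y(x)-\psi(\theta)}d\P$. With $U=u(Y(x)-u)$,
$$\E\,(U-z)_+^a=e^{-I}\,\E_\theta G(U),\qquad\text{where}\quad
G(t)=e^{-\theta t/u}(t-z)_+^a .$$
Under $\P_\theta$, $Y(x)$ is a shifted compound Poisson variable with mean $u$,
variance $\psi''(\theta)\to1$ and fourth cumulant $\psi^{(4)}(\theta)=O(1/m)$. It is
thus a sum of $\lceil m\rceil$ i.i.d.\ variables with variance $\sim1/m$ and fourth
central moment $O(m^{-2})$. By the Berry--Esseen theorem, the distribution function
of $U$ is within $O(m^{-1/2})=o(1/u)$ of that of $N(0,u^2\psi''(\theta))$. The
function $G$ is bounded uniformly in $n$, and its superlevel sets are intervals.
Replacing the law of $U$ by this normal law therefore changes $\E_\theta G(U)$ by
$o(1/u)$. Dominated convergence now gives
\begin{equation}\label{tilt}
\E\,(U-z)_+^a\sim\frac{e^{-I}}{u\sqrt{2\pi}}\int e^{-t}(t-z)_+^a\,dt
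=\frac{e^{-I}}{u\sqrt{2\pi}}\,\Gamma(a+1)\,e^{-z}.
\end{equation}
For $a=z=0$ the left side is $\P(Y(x)>u)$. Adding (\ref{tilt}) and its analogue for
$-k$ proves (\ref{moment}).

Next, $I$ is the maximum of $tu-\psi(t)$ over $0\le t\le2u$, where $\psi''\ge1/2$. So
\begin{equation}\label{legendre}
0\le I-\{u^2-\psi(u)\}\le(\psi'(u)-u)^2 .
\end{equation}
Expanding (\ref{psi}), we get $\psi'(u)-u=O(hu+u^2/\sqrt m)$ and
$$\psi(u)=\frac{u^2}2+\frac{u^3}{6\sqrt m}\int k^3+O\Big(hu^2+\frac{u^4}m\Big).$$
This proves (\ref{tail}) for $Y$, and replacing $k$ by $-k$ proves it for
$-Y$.\hfill$\square$

\begin{remark}\label{signed}{\em
If $K$ is a signed kernel with $\int k^3=0$, then $\psi'(u)-u=O(hu+u^3/m)$. One more
term in the expansion of $\psi(u)$ and (\ref{legendre}) show that the exponent in
(\ref{tail}) is $-u^2/2+(1+o(1))u^4\int k^4/(24m)$ for both signs. The proof of
Theorem~\ref{main} then gives (\ref{coverage}) with
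$\exp\{(2rL)^2\int k^4/(24m)\}$ in place of $\cosh w_n$. The nominal level is
attained if and only if $nh^d/(\log n)^2\to\infty$.}
\end{remark}

\subsection{Proof of Theorem~\ref{key}}

Let $R=5\sqrt d$. Since $S$ is a compact $C^2$ hypersurface dilated by $1/h$, it is
nearly flat. Precisely, for $p\in S$ with unit normal $e$, the set $S\cap B(p,R)$ is
covered by a chart
\begin{equation}\label{chart}
y(s)=p+s+\omega(s)e\in S,\qquad s\in e^\perp\cong\R^r,\quad\|s\|\le R,
\end{equation}
where $\omega(0)=0$ and the first and second derivatives of $\omega$ are $O(h)$. We
use the cubes $Q_j=j+[0,1)^d$, $j\in\mathbb Z^d$, that meet $S$. By (\ref{chart}),
the part of $S$ within distance $1$ of such a cube has area bounded below, so there
are $O(h^{-r})$ of them.

Let $\rho(t)=\int k(y)k(y-t)\,dy$. Then $\rho(0)=1$ and
$\nabla^2\rho(0)=-\int\nabla k\,\nabla k^T=-\lambda\mathbf I$. Also $|\rho(t)|<1$ for
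$t\ne0$, by the Cauchy--Schwarz inequality, because $k$ has compact support and so
is not proportional to a translate of itself.

Call $x\in S$ {\em high} if $|Y(x)|>u-1$. Call a high point $x$ a {\em peak} if it
maximizes $|Y|$ over $S\cap B(x,1)$. Call a high point $x$ {\em $\epsilon$-regular}
if, with $\varsigma$ the sign of $Y(x)$,
\begin{equation}\label{regular}
|\varsigma\,\partial^\gamma Y(x+t)-u\,\partial^\gamma\rho(t)|\le\epsilon u
\qquad\text{for all }\|t\|\le R\text{ and }|\gamma|\le2 .
\end{equation}
We need two lemmas. The first says that high points are regular, and the second
evaluates an integral around a regular peak.

\begin{lemma}\label{shape}
There is a sequence $\epsilon_n\to0$ for which the following holds. If $D_j$ is the
event that $Q_j$ contains a high point that is not $\epsilon_n$-regular, then,
uniformly in $j$,
$$\P(D_j)\le h^re^{-u}\qquad\text{and}\qquad
\P\Big(\sup_{S\cap Q_j}|Y|>u\Big)\le h^{r+o(1)} .$$
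\end{lemma}

\noindent{\bf Proof of Lemma~\ref{shape}.}
Let $k_{\gamma,t}(y)=\partial_t^\gamma k(y-t)$. Then
$Y_{k_{\gamma,t}}(x)=\partial^\gamma Y(x+t)$ and
$\int k\,k_{\gamma,t}=\partial^\gamma\rho(t)$. Fix $0<\epsilon<1/2$, put
$\eta=\epsilon/\max_{|\gamma|\le2}\|\partial^\gamma k\|_2^2$, and let $\mathcal F$
consist of $\pm k$ and all functions $\pm k\pm\eta k_{\gamma,t}$ with $\|t\|\le R$
and $|\gamma|\le2$. Their $L^2$-norms lie in $[\frac12,\frac32]$. We claim that, for
fixed $q\ge1$,
\begin{equation}\label{sup}
\P\big(Y_\phi(x)>qu\|\phi\|_2\text{ for some }x\in S\cap Q_j,\ \phi\in\mathcal F\big)
\le h^{rq^2+o(1)} .
\end{equation}
By Lemma~\ref{crude}, outside an event of probability $O(h^{rq^2})$, all derivatives
of $Y$ of order at most three are $O(u)$ within distance $2R$ of $S$. In that case,
moving $(x,t)$ to a nearest point of a $(1/u)$-net of $(S\cap Q_j)\times B(0,R)$
changes $Y_\phi(x)-qu\|\phi\|_2$ by $O(1)$. The net can be chosen with
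$O(u^{2d})=h^{o(1)}$ points. At each of them $Y_\phi(x)$ has variance
$(1+O(h))\|\phi\|_2^2$, so (\ref{bernstein}) and (\ref{scales}) give
$$\P\big(Y_\phi(x)>qu\|\phi\|_2-O(1)\big)\le e^{-(1+o(1))q^2u^2/2}=h^{rq^2+o(1)} .$$
A union bound proves (\ref{sup}). Taking $q=1$ and $\phi=\pm k$ gives the second
assertion of the lemma.

Now let $x$ be high, and suppose that (\ref{regular}) fails at $(\gamma,t)$. Let
$\varsigma'$ be the sign of the difference there. Put
$\phi=\varsigma(k+\varsigma'\eta k_{\gamma,t})$ and
$v=\varsigma'\partial^\gamma\rho(t)$. Then
$$Y_\phi(x)>u(1+\eta v+\eta\epsilon)-1,\qquad
\|\phi\|_2\le\sqrt{1+2\eta v+\eta\epsilon}\le1+\eta v+\eta\epsilon/2 .$$
So $Y_\phi(x)>u\|\phi\|_2+u\eta\epsilon/2-1\ge(1+\eta\epsilon/4)\,u\|\phi\|_2$ for
large $n$. By (\ref{sup}) with $q=1+\eta\epsilon/4$, and since $u=o(L)$, the
probability that $Q_j$ contains such a point $x$ is eventually at most $h^re^{-u}$.
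This holds for every fixed $\epsilon$, hence also for some
$\epsilon_n\to0$.\hfill$\square$

\medskip
From now on, regular means $\epsilon_n$-regular, and a high point that is not regular
is called irregular. Put $c_n=(\lambda u^2/2\pi)^{r/2}/\,\Gamma(r/2+1)$. The next
lemma is deterministic.

\begin{lemma}\label{cap}
(a) Every regular point lies within distance $1$ of a peak.

\noindent(b) If $p$ is a regular peak, then $B(p,R)$ contains no other peak, and for
fixed $z$,
$$c_n\int_{S\cap B(p,1)}(T-z)_+^{r/2}\,d\sigma=(1+o(1))\,\frac{(T(p)-z)_+^r}{r!}.$$
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{cap}.}
Choose $\delta_n\to0$ so slowly that $|\rho(t)|+\epsilon_n<1-1/u$ for
$\delta_n\le\|t\|\le R$. If $x$ is regular, then by (\ref{regular}) all high points
of $B(x,R)$ are at distance less than $\delta_n$ from $x$. This applies to a
maximizer of $|Y|$ over $S\cap B(x,R)$, which is therefore a peak. This proves (a).

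Let $p$ be a regular peak. By (\ref{regular}), $Y$ does not vanish on
$B(p,2\delta_n)$, and there $|Y|$ has gradient $O(u)$ and Hessian
$-u(\lambda\mathbf I+o(1))$. In the chart (\ref{chart}), the function $T(y(s))$
therefore has Hessian $-u^2(\lambda\mathbf I+o(1))$ for $\|s\|\le\delta_n$. Its
gradient vanishes at $0$, because $p$ is a peak. Hence
\begin{equation}\label{parabola}
T(y(s))=T(p)-(1+o(1))\,\lambda u^2\|s\|^2/2,\qquad\|s\|\le\delta_n .
\end{equation}
Any other high point of $B(p,R)$ is within $\delta_n$ of $p$ and, by
(\ref{parabola}), strictly lower than $p$. So it is not a peak.

On the part of $S\cap B(p,1)$ where $\|s\|\ge\delta_n$, we have $T\le-u<z$, and the
integrand vanishes. For $\|s\|\le\delta_n$, (\ref{parabola}) places $T$ between two
paraboloids with vertex $T(p)$, and the lower one is already below $z$ at
$\|s\|=\delta_n$. The area element is $1+O(h)$. After rescaling $s$, the integral in
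(b) is therefore
$$(1+o(1))\,(\lambda u^2)^{-r/2}\,J(T(p)-z),\qquad\text{where}\quad
J(t)=\int_{\R^r}\big(t-\|s\|^2/2\big)_+^{r/2}\,ds .$$
By scaling, $J(t)=J(1)\,t_+^r$. Integrating both expressions for $J$ against
$e^{-t}dt$ gives $J(1)\,r!=(2\pi)^{r/2}\,\Gamma(r/2+1)$, and (b)
follows.\hfill$\square$

\medskip\noindent{\bf Proof of Theorem~\ref{key}.}
Let $\mathcal P$ be the set of regular peaks, and put
$$H_i(z)=\frac1{\tau_n\,i!}\;\E\sum_{p\in\mathcal P}(T(p)-z)_+^i,\qquad i=0,\dots,r .$$

\noindent{\em Step 1: $H_r(z)\to e^{-z}$ for every $z$.} Let
$W=c_n\int_S(T-z)_+^{r/2}d\sigma$. By (\ref{moment}), $\E W\sim\tau_ne^{-z}$. The
balls $B(p,1)$, $p\in\mathcal P$, are disjoint, and they contribute
$(1+o(1))\,\tau_nH_r(z)$ to $\E W$, both by Lemma~\ref{cap}(b).

A point $x\in S$ with $T(x)>z$ is high. If it lies in none of these balls, then by
Lemma~\ref{cap}(a) the ball $B(x,1)$ contains an irregular point. For fixed $x$, this
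has probability at most $3^dh^re^{-u}$, by Lemma~\ref{shape}. By the Cauchy--Schwarz
inequality and (\ref{moment}) with $a=r$, such points contribute to $\E W$ at most
$$c_n\Big(\int_S\E\,(T-z)_+^r\,d\sigma\Big)^{1/2}\big(3^dVe^{-u}\big)^{1/2}
=O\big(u^{r/2}e^{-u/2}\tau_n^{1/2}\big)=o(\tau_n).$$
This proves the claim.

\medskip\noindent{\em Step 2: $H_0(0)\to1$.} We have $H_i(z)=\int_z^\infty H_{i-1}$,
and $H_{i-1}$ is nonincreasing. So, for $\delta>0$,
$$\frac{H_i(z)-H_i(z+\delta)}\delta\le H_{i-1}(z)\le\frac{H_i(z-\delta)-H_i(z)}\delta .$$
If $H_i(z)\to e^{-z}$ for all $z$, then letting $n\to\infty$ and afterwards
$\delta\to0$ shows the same for $H_{i-1}$. Starting from Step 1, we reach $H_0$ after
$r$ repetitions.

\medskip\noindent{\em Step 3: Poisson approximation.} Let $A_j$ be the event that
$Q_j$ contains a peak $p$ with $|Y(p)|>u$. Then $\max_S|Y|\le u$ if and only if no
$A_j$ occurs. A cube contains at most one regular peak, so
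$$0\le\sum_j\P(A_j)-\tau_nH_0(0)\le\sum_j\P(D_j)=O(e^{-u}).$$
By Step 2, $\sum_j\P(A_j)\sim\tau_n$.

Call $i$ and $j$ neighbors if $\|i-j\|_\infty\le4$. The event $A_j$ is determined by
the rescaled Poisson points in $j+[-2,3)^d$. It is therefore independent of the
family of all $A_i$ with $i$ not a neighbor of $j$. If $i\ne j$ are neighbors, then
points of $Q_i$ and $Q_j$ are within distance $R$, so $A_i\cap A_j\subset D_j$ by
Lemma~\ref{cap}(b). Lemmas~\ref{poisson} and \ref{shape} now give
$$\Big|\P\Big(\max_S|Y|\le u\Big)-e^{-\sum_j\P(A_j)}\Big|
\le O(h^{-r})\big(h^{2r+o(1)}+h^re^{-u}\big)\to0 .$$
Finally, $e^{-(1+o(1))\tau_n}=e^{-\tau_n}+o(1)$.\hfill$\square$

\section{Appendix}

We use three classical facts.

\smallskip\noindent
{\em Bernstein's inequality} (Boucheron et al., 2013, Chapter 2). Let $\zeta_i$ be
i.i.d.\ with $|\zeta_i|\le M$, and let $Z=\sum_{i\le N}\zeta_i-n\E\zeta_1$, where
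either $N=n$ or $N$ is an independent Poisson variable with mean $n$. Then
\begin{equation}\label{bernstein}
\P(Z>t)\le\exp\Big\{-\frac{t^2}{2n\E\zeta_1^2+2Mt/3}\Big\},\qquad t>0 .
\end{equation}
The usual proof covers both cases, as it starts from
$\log\E e^{\theta Z}\le n\E(e^{\theta\zeta_1}-1-\theta\zeta_1)$.

\smallskip\noindent
{\em The Berry--Esseen theorem} (Feller, 1971, Section XVI.5). The distribution
function of the standardized sum of $N$ i.i.d.\ variables $\zeta_i$ differs from
$\Phi$ by at most
$3N^{-1/2}\,\E|\zeta_1-\E\zeta_1|^3/(\operatorname{Var}\zeta_1)^{3/2}$.

\smallskip\noindent
{\em Poisson approximation of the binomial law} (Barbour and Hall, 1984, Theorem 1).
For all $n$ and $p$,
\begin{equation}\label{tv}
d_{TV}\big(\text{Binomial}(n,p),\,\text{Poisson}(np)\big)\le p .
\end{equation}

The next two lemmas are also well known, the second being a form of Theorem 1 of
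Arratia et al.\ (1989). We include their short proofs.

\begin{lemma}\label{crude}
Let $\phi$ be Lipschitz with compact support, let $g\to0$ with
$ng^d/\log n\to\infty$, and let $N=n$ or $N=\nu$. Put
$Z(x)=\sum_{i\le N}\phi((X_i-x)/g)-n\E\phi((X_1-x)/g)$. For every bounded set
$\mathcal B$ and every $A>0$ there is $C$ such that
$$\P\Big(\sup_{\mathcal B}|Z|>C\sqrt{ng^d\log n}\Big)=O(n^{-A}).$$
\end{lemma}

\noindent{\bf Proof.} Outside the event $N>2n$, whose probability is exponentially
small, $Z$ has Lipschitz constant $O(n/g)=O(n^2)$. So it suffices to bound $Z$ on an
$n^{-2}$-net of $\mathcal B$ with $O(n^{2d})$ points. Since $f$ is bounded,
$n\E\phi^2((X_1-x)/g)=O(ng^d)$. Apply (\ref{bernstein}) to $\pm Z$ at each point of
the net, with $C$ large, and sum.\hfill$\square$

\begin{lemma}\label{poisson}
Let $A_1,\dots,A_J$ be events with probabilities $p_j$. Suppose that each $j$ has a
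set of neighbors $\mathcal N_j\ni j$ such that $A_j$ is independent of the family
$\{A_i:i\notin\mathcal N_j\}$. Then
$$\Big|\P\Big(\bigcap_jA_j^c\Big)-e^{-\sum_jp_j}\Big|
\le\sum_j\Big(\sum_{i\in\mathcal N_j}p_ip_j
+\sum_{i\in\mathcal N_j\setminus\{j\}}\P(A_i\cap A_j)\Big).$$
\end{lemma}

\noindent{\bf Proof.} Let $E_j=\bigcap_{i\le j}A_i^c$, let
$E_j'=\bigcap_{i<j,\,i\notin\mathcal N_j}A_i^c$, and let $F_j=E_j'\setminus E_{j-1}$.
Since $A_j$ is independent of $E_j'$,
$$\P(E_j)-(1-p_j)\P(E_{j-1})=\P(A_j\cap F_j)-p_j\P(F_j).$$
Now $F_j\subset\bigcup_{i\in\mathcal N_j\setminus\{j\}}A_i$ and
$|1-p_j-e^{-p_j}|\le p_j^2$. So $|\P(E_j)-e^{-p_j}\P(E_{j-1})|$ is at most the $j$-th
term of the asserted bound. Induction on $j$ completes the proof.\hfill$\square$

\section*{References}

\begin{description}\setlength{\itemsep}{0pt}
\item Adler, R.J. (1981): {\em The Geometry of Random Fields}. Wiley, Chichester.
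\item Aldous, D. (1989): {\em Probability Approximations via the Poisson Clumping
Heuristic}. Springer, New York.
\item Anderson, C.W., Coles, S.G. and H\"usler, J. (1997): Maxima of Poisson-like
variables and related triangular arrays. {\em Ann. Appl. Probab.} {\bf 7}, 953--971.
\item Arratia, R., Goldstein, L. and Gordon, L. (1989): Two moments suffice for
Poisson approximations: the Chen--Stein method. {\em Ann. Probab.} {\bf 17}, 9--25.
\item Barbour, A.D. and Hall, P. (1984): On the rate of Poisson convergence.
{\em Math. Proc. Cambridge Philos. Soc.} {\bf 95}, 473--480.
\item Beliaev, D. and Hegde, A. (2026): High local maxima of stationary smooth
Gaussian fields. {\em arXiv:2602.20434}.
\item Berman, S.M. (1974): Sojourns and extremes of Gaussian processes.
{\em Ann. Probab.} {\bf 2}, 999--1026.
\item Berman, S.M. (1982): Sojourns and extremes of stationary processes.
{\em Ann. Probab.} {\bf 10}, 1--46.
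\item Bickel, P. and Rosenblatt, M. (1973): On some global measures of the deviations
of density function estimates. {\em Ann. Statist.} {\bf 1}, 1071--1095.
\item Boucheron, S., Lugosi, G. and Massart, P. (2013): {\em Concentration
Inequalities}. Oxford University Press.
\item Chamandy, N., Worsley, K.J., Taylor, J. and Gosselin, F. (2008): Tilted Euler
characteristic densities for central limit random fields, with application to
``bubbles''. {\em Ann. Statist.} {\bf 36}, 2471--2507.
\item Chen, Y.-C., Genovese, C.R. and Wasserman, L. (2017): Density level sets:
asymptotics, inference, and visualization. {\em J. Amer. Statist. Assoc.} {\bf 112},
1684--1696.
\item Cheng, D., He, Z. and Shi, H. (2026): Distributions for the extent and mass of
high excursion clusters of smooth Gaussian random fields. {\em arXiv:2612.00704}.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2014): Gaussian approximation
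of suprema of empirical processes. {\em Ann. Statist.} {\bf 42}, 1564--1597.
\item Deheuvels, P. and Mason, D.M. (1992): Functional laws of the iterated logarithm
for the increments of empirical and quantile processes. {\em Ann. Probab.} {\bf 20},
1248--1287.
\item Feller, W. (1971): {\em An Introduction to Probability Theory and Its
Applications, Vol.~II}, 2nd ed. Wiley, New York.
\item Mammen, E. and Polonik, W. (2013): Confidence regions for level sets.
{\em J. Multivariate Anal.} {\bf 122}, 202--214.
\item Mason, D.M. (2004): A uniform functional law of the logarithm for the local
empirical process. {\em Ann. Probab.} {\bf 32}, 1391--1418.
\item Nardi, Y., Siegmund, D.O. and Yakir, B. (2008): The distribution of maxima of
approximately Gaussian random fields. {\em Ann. Statist.} {\bf 36}, 1375--1403.
\item Qiao, W. (2020): Extremes of locally stationary Gaussian and chi fields on
manifolds. {\em arXiv:2005.07185}.
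\item Qiao, W. and Polonik, W. (2018): Extrema of rescaled locally stationary
Gaussian fields on manifolds. {\em Bernoulli} {\bf 24}, 1834--1859.
\item Qiao, W. and Polonik, W. (2019): Nonparametric confidence regions for level
sets: statistical properties and geometry. {\em arXiv:1903.01430}.
\item Rabinowitz, D. and Siegmund, D. (1997): The approximate distribution of the
maximum of a smoothed Poisson random field. {\em Statist. Sinica} {\bf 7}, 167--180.
\item Rosenblatt, M. (1976): On the maximal deviation of $k$-dimensional density
estimates. {\em Ann. Probab.} {\bf 4}, 1009--1015.
\end{description}

\end{document}
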